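\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ov}{\overline}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\mmax}{\widehat{\mu}_{\mathrm{max}}}
\newcommand{\mn}{\widehat{\mu}_{\mathrm{n}}}
\newcommand{\mc}{\widehat{\mu}_{\mathbf{C}}}
\newcommand{\dn}{\widehat{\deg}_{\mathrm{n}}}

\begin{document}
\title[Maximal slopes of symmetric powers]{Maximal slopes of symmetric powers of adelic vector bundles with arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11H06 (11G50, 14G40)}
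\keywords{Adelic vector bundle, maximal slope, symmetric power, Zhang minima, Banach--Mazur distance}

\begin{abstract}
Let $\ov E$ be an adelic vector bundle of dimension $n$ over a number field, with arbitrary norms at the archimedean places. We prove that, for $\ell\ge n$ and every tensor norm, the maximal slope of its $\ell$-th symmetric power is at most $\ell(\mmax(\ov E)+\frac12\log n+7)$. No Banach--Mazur distance appears, and the term $\frac12\log n$ is necessary for every semistable bundle. For hermitian bundles of dimension two we find the exact constant, which is $\frac12\log2$.
\end{abstract}
\maketitle

\section{Introduction}

This text studies the growth of the maximal slope along the symmetric powers of an adelic vector bundle over a number field, without assuming that the norms are hermitian.

In the slope method of J.-B.~Bost \cite{Bost}, jets of sections take their values in symmetric powers of a cotangent space. One therefore needs to bound the quantity
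\begin{equation}\label{defect}
\frac1\ell\,\mmax\bigl(S^\ell(\ov E)\bigr)-\mmax(\ov E)
\end{equation}
in terms of the dimension $n$ of $E$. For hermitian $\ov E$, Theorem~7.1 of \'E.~Gaudron's article \cite{Ga}, which goes back to Bost, gives the bound $2n\log n$. Gaudron and G.~R\'emond \cite{GR} lowered it to $2\log n$ with the help of S.~Zhang's theorem on successive minima, and showed that no bound $c\log n$ with $c<1/2$ can hold. The work of F.~Balla\"y \cite[Theorems 1.6 and 1.8]{Ba} yields $H_{n-1}=\log n+O(1)$, where $H_m=1+\frac12+\dots+\frac1m$. For small $\ell$, the recent proof of Bost's tensor product conjecture by H.~Chen and Y.~Yuan \cite{CY} gives the bound $\frac1\ell\log\ell!$ by symmetrization.

The purpose of \cite{Ga} is to allow arbitrary archimedean norms, degrees being defined by volumes of unit balls. Such a bundle is treated there by comparison with a hermitian one \cite[Corollary 7.4]{Ga}. This adds the logarithm of a Banach--Mazur distance, which can reach $\frac12\log n$. For large $\ell$, the results above thus bound \eqref{defect} by $\frac32\log n+O(1)$. Even an optimal hermitian estimate would give only $\log n$ in this way.

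We show that the passage to arbitrary norms costs no more than an absolute constant. For every adelic vector bundle, every tensor norm $\alpha$ and every $\ell\ge n$, we obtain
\begin{equation}\label{headline}
\mmax\bigl(S^\ell_\alpha(\ov E)\bigr)\le\ell\Bigl(\mmax(\ov E)+\frac12\log n+7\Bigr).
\end{equation}
There is a matching lower bound: for \emph{every} semistable bundle, the limit of \eqref{defect} is $\frac12\log n+O(1)$. Both facts follow from a two-sided estimate in terms of the slopes of the subbundles of each dimension (Theorem~\ref{main}). We also determine the exact constant for hermitian bundles of dimension two, where \eqref{defect} is at most $\frac12\log2$ for all $\ell$ (Theorem~\ref{ranktwo}). We do not obtain the exact constant in higher dimension. The questions left open are stated in the last section.

The proof of \eqref{headline} starts from a bundle $\ov E$ and a polynomial $P\in S^\ell(E)$ that are nearly the worst possible. A small change of the norm at one finite place cannot make them much worse, and this forces $P$ to have large degree along every large subspace of the dual of $E$. Cauchy's inequality turns this into lower bounds for all the Zhang minima of the dual. Their product is controlled by a volume, which concludes the argument. The idea of studying a worst lattice comes from the reverse Minkowski theorem of O.~Regev and N.~Stephens-Davidowitz \cite{RS}. The form of Theorem~\ref{main} recalls the volume bounds of R.~Kannan and L.~Lov\'asz \cite{KL} for the covering radius of a real lattice; see \cite{Fl} for recent work on that problem. We use none of these results on real lattices.

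\section{Preliminaries}

\subsection{Adelic vector bundles and heights}
Let $k$ be a number field of degree $D$. For a place $v$, let $n_v$ be the local degree and $\C_v$ the completion of an algebraic closure of $k_v$. Its absolute value extends the usual real or $p$-adic one on $\Q$.

We consider finite-dimensional $k$-vector spaces $E$ with a norm $\|\cdot\|_v$ on each $E\otimes\C_v$. The norms are invariant under the continuous automorphisms of $\C_v/k_v$ and ultrametric at finite places, and some $k$-basis is orthonormal at almost all places. Such an object $\ov E$ is \emph{pure} if, at every finite place, it has an orthonormal basis contained in $E\otimes k_v$. The theory of \cite{Ga} applies to pure objects, and we reserve the name \emph{adelic vector bundle} for them. In the proofs we also need \emph{potentially pure} bundles, which become pure over a finite extension of $k$. Both classes are stable under passing to subspaces and to the dual $\ov E^{\mathsf v}$.

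The height of a nonzero vector $x\in E\otimes\ov k$, defined over a finite extension $K$ of $k$, is
\[
\Ht(x)=\prod_{w\text{ place of }K}\|x\|_w^{n_w/[K:\Q]}.
\]
It does not depend on $K$ and is invariant under $\mathrm{Gal}(\ov k/k)$. Comparison with the Weil height shows that it is bounded below by a positive constant.

\subsection{Minkowski geometry}
Let $\ov F$ be potentially pure, with basis $f_1,\dots,f_m$. At an archimedean place $v$, let $B_v\subset\C^m$ be its unit ball in this basis, and let $b_\C\subset\C^m$ be the euclidean unit ball. The \emph{complex slope} of $\ov F$ is defined by
\begin{equation}\label{defslope}
m\,\mc(\ov F)=\sum_{v\mid\infty}\frac{n_v}{2D}\log\frac{\vol B_v}{\vol b_\C}-\sum_{v\nmid\infty}\frac{n_v}{D}\log\|f_1\wedge\dots\wedge f_m\|_v .
\end{equation}
It is independent of the basis and invariant under extension of scalars.

For pure $\ov F$, the normalized slope $\mn(\ov F)=\dn\ov F/m$ of \cite{Ga} is given by the same formula, except that a real place contributes $\frac1D\log(\vol B'_v/\vol b)$. Here $B'_v=B_v\cap\mathbf R^m$ and $b=b_\C\cap\mathbf R^m$. At such a place we have
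\[
\tfrac12(B'_v\times B'_v)\subseteq B_v\subseteq B'_v\times B'_v,\qquad \tfrac1{\sqrt2}(b\times b)\subseteq b_\C\subseteq b\times b .
\]
It follows that
\begin{equation}\label{realcomplex}
-\log2\le\mc(\ov F)-\mn(\ov F)\le\tfrac12\log2 .
\end{equation}
The maximal slope $\mmax(\ov E)$ is the maximum of $\mn(\ov F)$ over the nonzero $k$-subspaces $F$ of $E$. The bundle is \emph{semistable} if $\mmax(\ov E)=\mn(\ov E)$.

G.~Kuperberg \cite{Ku} proved that the volume product of a symmetric convex body of $\mathbf R^N$ and its polar is at least $2^{-N}$ times that of the euclidean ball. With $N=2m$ this gives
\begin{equation}\label{kup}
\mc(\ov F)+\mc(\ov F^{\mathsf v})\ge-\log2 .
\end{equation}

\subsection{Successive minima}
Let $\ov M$ be potentially pure of dimension $n\ge1$. For $1\le r\le n$, the \emph{Zhang minimum} $Z_r(\ov M)$ is the infimum of the $\lambda$ such that the nonzero vectors of height at most $\lambda$ have a Zariski closure of dimension at least $r$ in $M\otimes\ov k$. In particular $Z_1(\ov M)$ is the infimum of the height.

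Let $X$ be the projective space of lines in $M$. The norms of $\ov M$ define a continuous semipositive adelic metric on $\mathcal O_X(1)$. Let $h(X,\ov M)$ be its top arithmetic self-intersection number, divided by the degree of the base field. We use three classical facts.
\begin{enumerate}
\item[(a)] $\sum_{r=1}^n\log Z_r(\ov M)\le h(X,\ov M)$ (Zhang's theorem \cite[Theorem 5.2]{Z1}, \cite{Z2}).
\item[(b)] The slope of $\mathrm H^0(X,\mathcal O(\ell))$, with its supremum norms, is $\ell\,h(X,\ov M)/n+o(\ell)$ (the arithmetic Hilbert--Samuel theorem \cite{Z1,Z2}).
\item[(c)] If $\ov M$ is hermitian, then $h(X,\ov M)=n\bigl(\frac12(H_n-1)-\mc(\ov M)\bigr)$ (see \cite{BGS} or \cite[\S3]{GR}).
\end{enumerate}
For general norms, (c) becomes an inequality. This is a case of the principle that K\"ahler--Einstein metrics maximize the volume-normalized height, see \cite{AB}.

\begin{prop}\label{zhang}
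We have $h(X,\ov M)\le n\bigl(\frac12(H_n-1)-\mc(\ov M)\bigr)$. Consequently
\[
Z_1(\ov M)\le\bigl(Z_1(\ov M)\cdots Z_n(\ov M)\bigr)^{1/n}\le\sqrt n\,e^{-\mc(\ov M)}.
\]
\end{prop}

\begin{proof}
Replace the archimedean norms by hermitian norms $|\cdot|_v$ to get a bundle $\ov M_0$, and write $\|x\|_v=e^{\varphi_v(x)}|x|_v$. Let $\omega_v$ and $\omega'_v$ be the curvatures of $\mathcal O(1)$ for $|\cdot|_v$ and $\|\cdot\|_v$. The change of metric formula and integration in polar coordinates give
\begin{align*}
h(X,\ov M)-h(X,\ov M_0)&=\sum_{v\mid\infty}\frac{n_v}D\,\mathcal E_v,\qquad
\mathcal E_v:=\sum_{j=0}^{n-1}\int\varphi_v\,{\omega'_v}^{j}\wedge\omega_v^{n-1-j},\\
n\bigl(\mc(\ov M)-\mc(\ov M_0)\bigr)&=\sum_{v\mid\infty}\frac{n_v}{2D}\log\int e^{-2n\varphi_v}\omega_v^{n-1}.
\end{align*}
The anticanonical bundle of $X$ is $\mathcal O(n)$, and the Fubini--Study metric is K\"ahler--Einstein. It therefore minimizes the Ding functional among continuous semipositive metrics \cite{DT,Be}. This says exactly that
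\[
2\mathcal E_v+\log\int e^{-2n\varphi_v}\omega_v^{n-1}\le0 .
\]
The first assertion follows from (c). The second follows from (a) and $H_n-1\le\log n$.
\end{proof}

\section{The radius of an adelic vector bundle}

Let $\ov E$ be potentially pure of dimension $n$. We view $P\in S^\ell(E)\otimes\C_v$ as a polynomial function on $E^{\mathsf v}\otimes\C_v$ and put
\[
\|P\|_v=\sup\{|P(x)|_v\;;\ \|x\|_v\le1\}.
\]
These norms define a bundle $S^\ell_{\sup}(\ov E)$, and $\Ht(P)$ always denotes the height in this bundle. A nonzero constant has height $1$. At a finite place, $\|P\|_v$ is the largest absolute value of a coefficient of $P$ in an orthonormal basis. For a subspace $F$ of $E$, restriction maps the unit ball of $E^{\mathsf v}$ onto that of $F^{\mathsf v}$ at every place. So an element of $S^\ell(F)$ has the same norms relative to $\ov F$ and to $\ov E$.

Let $\alpha$ be an adelic tensor norm of order $\ell$ in the sense of \cite{Ga}, that is, a uniform crossnorm at each archimedean place. Let $S^\ell_\alpha(\ov E)$ be the corresponding quotient of the tensor power. At finite places its norms are the ones above. At archimedean places the crossnorm axioms give
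\begin{equation}\label{sandwich}
\|P\|_v\le\|P\|_{\alpha,v}\le\|P\|_{\pi,v},
\end{equation}
where $\pi$ is the projective tensor norm. We need nothing else about $\alpha$.

\begin{defi}
The \emph{radius} of $\ov E$ is
\[
R(\ov E)=\sup\bigl\{\Ht(P)^{-1/\ell}\;;\ \ell\ge1,\ 0\ne P\in S^\ell(E)\otimes\ov k\bigr\},
\]
with $R(0)=0$.
\end{defi}

The radius is finite. Indeed, in a fixed basis the dual unit balls contain polydiscs whose radii are almost all $1$, and one applies the product formula to a nonzero coefficient of $P$. The radius is invariant under extension of scalars, and $R(\ov F)\le R(\ov E)$ for $F\subseteq E$. Since $\Ht(PQ)\le\Ht(P)\Ht(Q)$, we may replace $P$ by the product of its conjugates. The supremum can thus be restricted to polynomials defined over $k$.

\begin{prop}\label{link}
Let $\ov E$ be an adelic vector bundle of dimension $n\ge1$. For every $\ell\ge1$ and every adelic tensor norm $\alpha$ of order $\ell$,
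\[
\mmax\bigl(S^\ell_\alpha(\ov E)\bigr)\le\ell\log R(\ov E)+\frac12\log\binom{n+\ell-1}{\ell}+\log2 .
\]
For any choice of a tensor norm of each order, $\frac1\ell\mmax(S^\ell_\alpha(\ov E))$ tends to $\log R(\ov E)$.
\end{prop}

\begin{proof}
Let $\ov V$ be a nonzero subbundle of $S^\ell_{\sup}(\ov E)$. We have $Z_1(\ov V)\ge R(\ov E)^{-\ell}$, so Proposition~\ref{zhang} gives
\begin{equation}\label{slopeV}
\mc(\ov V)\le\ell\log R(\ov E)+\tfrac12\log\dim V .
\end{equation}
The inequality follows from \eqref{realcomplex} and \eqref{sandwich}, since increasing the norms decreases the slope.

Let $v$ be archimedean. Complete the symmetric algebra of $E\otimes\C_v$ for the sum of the projective norms of the homogeneous components. The result is a commutative Banach algebra whose characters are the evaluations at the points of the dual unit ball. By the spectral radius formula, $\|P^j\|_{\pi,v}^{1/j}$ tends to $\|P\|_v$ for homogeneous $P$.

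Now fix nonzero elements $P\in S^{\ell_0}(E)$ and $f\in E$, and write $\ell=j\ell_0+i$ with $0\le i<\ell_0$. By \eqref{sandwich}, the line spanned by $P^jf^i$ in $S^\ell_\alpha(\ov E)$ has slope at least $-j\log\Ht(P)-o(\ell)$. Taking the supremum over $P$ gives the limit.
\end{proof}

\begin{prop}\label{lower}
If $\ov F$ is an adelic vector bundle of dimension $m\ge1$, then
\[
\log R(\ov F)\ge\mc(\ov F)+\tfrac12(H_m-1).
\]
\end{prop}

\begin{proof}
Put $\ov W=S^\ell_{\sup}(\ov F)$. Sending $\xi\in W^{\mathsf v}$ to the polynomial $f\mapsto\xi(f^\ell)$ defines an isomorphism $W^{\mathsf v}\to S^\ell_{\sup}(F^{\mathsf v})$. It has norm at most $1$ at the archimedean places. In the monomial bases attached to any basis of $F$, it is diagonal and its entries are the multinomial coefficients $\ell!/(i_1!\cdots i_m!)$. If $\gamma_{m,\ell}$ is their geometric mean, \eqref{defslope} gives
\[
\mc(\ov W^{\mathsf v})\le\mc\bigl(S^\ell_{\sup}(\ov F^{\mathsf v})\bigr)-\log\gamma_{m,\ell}.
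\]
By the appendix of \cite{Ga}, $\log\gamma_{m,\ell}=(H_m-1)\ell+o(\ell)$. By (b) and Proposition~\ref{zhang}, the first term on the right is at most $\ell\bigl(\frac12(H_m-1)-\mc(\ov F)\bigr)+o(\ell)$. Using \eqref{kup}, we get
\[
\mc(\ov W)\ge\ell\bigl(\mc(\ov F)+\tfrac12(H_m-1)\bigr)-o(\ell).
\]
It remains to compare with \eqref{slopeV}.
\end{proof}

The radius has a geometric meaning, which is needed only in the last two sections:
\begin{equation}\label{ballay}
R(\ov E)=Z_n(\ov E^{\mathsf v}).
\end{equation}
The inequality $\le$ holds because $\Ht(P)\Ht(y)^\ell\ge1$ whenever $P(y)\ne0$. The reverse inequality is Balla\"y's theorem \cite[Theorem 1.2]{Ba}. For a semipositive metric on a big line bundle, it identifies the essential minimum with the best exponential rate of decay of the supremum norms of nonzero integral sections.

\section{Maximal slopes of symmetric powers}

For an adelic vector bundle $\ov E$ of dimension $n$ and $1\le m\le n$, put
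\[
\sigma_m(\ov E)=\max\{\mn(\ov F)\;;\ F\subseteq E,\ \dim F\ge m\},
\]
where $F$ runs over $k$-subspaces. These numbers decrease from $\sigma_1=\mmax(\ov E)$ to $\sigma_n=\mn(\ov E)$. This section is devoted to our main result.

\begin{theo}\label{main}
Let $\ov E$ be an adelic vector bundle of dimension $n\ge1$ over a number field.
\begin{enumerate}
\item[1)] The number $R(\ov E)=\lim_{\ell}\exp\bigl(\frac1\ell\mmax(S^\ell_\alpha(\ov E))\bigr)$ satisfies
\[
\frac25\max_{1\le m\le n}\sqrt m\,e^{\sigma_m(\ov E)}\le R(\ov E)\le228\sum_{m=1}^n\frac{e^{\sigma_m(\ov E)}}{\sqrt m}.
\]
\item[2)] For every $\ell\ge1$ and every adelic tensor norm $\alpha$ of order $\ell$,
\[
\mmax\bigl(S^\ell_\alpha(\ov E)\bigr)\le\ell\bigl(\mmax(\ov E)+\log(456\sqrt n)\bigr)+\frac12\log\binom{n+\ell-1}{\ell}+\log2 .
\]
In particular \eqref{headline} holds for $\ell\ge n$.
\end{enumerate}
\end{theo}

The proof rests on three lemmas, in which $\ov E$ is potentially pure of dimension $n\ge1$. For nonzero $P\in S^\ell(E)\otimes\ov k$ and $y\in E^{\mathsf v}\otimes\ov k$, let $d_P(y)$ be the degree in $t$ of the polynomial $P(x+ty)$, where $x$ is an indeterminate vector.

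\begin{lemma}\label{cauchy}
Let $y\in E^{\mathsf v}\otimes\ov k$ be nonzero.
\begin{enumerate}
\item[(i)] Let $P$ have degree $\ell\ge1$ and satisfy $\Ht(P)^{-1/\ell}\ge e^{-\delta}R(\ov E)$. If $\varepsilon=d_P(y)/\ell$ is positive, then
\[
\Ht(y)\ge\varepsilon\,e^{-1-\delta/\varepsilon}R(\ov E).
\]
\item[(ii)] There is a $k$-subspace $F\subsetneq E$ such that $R(\ov E)\le n\Ht(y)+R(\ov F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be any nonzero form of degree $\ell\ge1$. Put $d=d_P(y)$ and let $Q(x)$ be the coefficient of $t^d$ in $P(x+ty)$. It is a nonzero form of degree $\ell-d$, invariant under translation by multiples of $y$. So it lies in $S^{\ell-d}(y^\perp)$, where $y^\perp\subset E\otimes\ov k$ is the kernel of $y$.

Let $a,b>0$. At an archimedean place $w$, apply Cauchy's inequality with $\|x\|_w\le a$ and $|t|=b/\|y\|_w$. This gives $a^{\ell-d}b^d\|Q\|_w\le(a+b)^\ell\|y\|_w^d\|P\|_w$. At a finite place we have in the same way $\|Q\|_w\le\|y\|_w^d\|P\|_w$. Hence
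\begin{equation}\label{lead}
a^{\ell-d}b^d\,\Ht(Q)\le(a+b)^\ell\,\Ht(y)^d\,\Ht(P).
\end{equation}
By continuity this also holds for $a=0$, with $0^0=1$.

For (i), take $a=1-\varepsilon$ and $b=\varepsilon$. Then use $\Ht(Q)\ge R(\ov E)^{d-\ell}$ and $(1-\varepsilon)^{(1-\varepsilon)/\varepsilon}\ge1/e$.

For (ii), take $a=R(y^\perp)$ and $b=\Ht(y)$. Since $a^{\ell-d}\Ht(Q)\ge1$, we get $\Ht(P)\ge(a+b)^{-\ell}$ for every $P$. Thus
\[
R(\ov E)\le\Ht(y)+R(y^\perp).
\]
Choose conjugates $y_1,\dots,y_j$ of $y$ that form a basis of the span of all its conjugates. Their common kernel $F$ is defined over $k$. The restriction of $y_i$ to $y_1^\perp\cap\dots\cap y_{i-1}^\perp$ is nonzero and has height at most $\Ht(y)$. We conclude by applying the last inequality $j\le n$ times, over a field of definition of the $y_i$.
\end{proof}

\begin{lemma}\label{tangent}
For $d\ge0$, the set $Y=\{y\;;\ d_P(y)\le d\}$ is a Zariski closed cone. If $\dim Y\ge r$, there is a basis $e_1,\dots,e_n$ of $E\otimes\ov k$ such that $P$ has total degree at most $2d$ in $e_1,\dots,e_r$.
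\end{lemma}

\begin{proof}
The set $Y$ is defined by the vanishing of the coefficients of $t^j$ in $P(x+ty)$ for $j>d$, and these are homogeneous in $y$. Considering $P(x+ty+t'y')$ shows that $d_P(y+y')\le d_P(y)+d_P(y')$.

Embed $\ov k$ in $\C$, and take a smooth $\ov k$-point $y_0$ of a component of $Y$ of dimension at least $r$. Every tangent vector at $y_0$ is a limit of vectors $(y(s)-y_0)/s$ with $y(s)\in Y(\C)$. The closed condition $d_P\le2d$ therefore holds on the tangent space, and in particular on a $\ov k$-subspace $T$ of dimension $r$.

Choose the basis so that $e_{r+1},\dots,e_n$ vanish on $T$. The total degree of $P$ in $e_1,\dots,e_r$ is then $d_P(y)$ for a general $y\in T$.
\end{proof}

The next lemma is the reason for allowing potentially pure bundles. It deforms $\ov E$ over $k$, by a small amount, in a direction that is only defined over $\ov k$.

\begin{lemma}\label{twist}
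Let $e_1,\dots,e_n$ be a basis of $E\otimes\ov k$. Let $P\in S^\ell(E)$ be nonzero, defined over $k$, and of total degree at most $d$ in $e_1,\dots,e_r$. For $t$ in a dense subset of $(0,\infty)$, there is a potentially pure bundle $\ov E'$ over $k$, with underlying space $E$, such that:
\begin{enumerate}
\item[(i)] the height of $P$ relative to $\ov E'$ is at most $e^{td}\,\Ht(P)$;
\item[(ii)] every $k$-subspace $F$ of dimension $m\ge1$ satisfies
\[
\mc(\ov F')\le\mc(\ov F)-t\max\Bigl\{0,1-\frac{n-r}m\Bigr\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a finite extension of $k$ over which the basis is defined. For infinitely many finite places $v$ of $k$ there is a $k$-embedding $K\to k_v$. For all but finitely many of them, the image of the basis in $E\otimes k_v$ is orthonormal. Fix such a place $v$, above a prime $p$, and let $q\in p^{\Q}$ with $q>1$. Keep the other norms and put
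\[
\Bigl\|\sum x_ie_i\Bigr\|'_v=\max\{q|x_1|_v,\dots,q|x_r|_v,|x_{r+1}|_v,\dots,|x_n|_v\}.
\]
This norm is Galois invariant, and it becomes pure after adjoining a root of $p$. Set $t=\frac{n_v}D\log q$.

The norm of the monomial $e_1^{i_1}\cdots e_n^{i_n}$ is multiplied by $q^{i_1+\dots+i_r}$, which gives (i). A set of $m$ indices contains at least $m-(n-r)$ indices $\le r$. So the norm of every element of $\bigwedge^mE$ at $v$ is multiplied by at least $q^{\max\{0,m-n+r\}}$. This gives (ii) by \eqref{defslope}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a potentially pure bundle $\ov E$ of dimension $n$ over $k$, put
\[
s_m(\ov E)=\sup\{\mc(\ov F)\;;\ F\subseteq E,\ \dim F\ge m\},\qquad
\Psi(\ov E)=\sum_{m=1}^n\frac{e^{s_m(\ov E)}}{\sqrt m},
\]
where $F$ runs over $k$-subspaces. These numbers are finite by Proposition~\ref{zhang}. We prove by induction on $n$ that
\begin{equation}\label{core}
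R(\ov E)\le C\,\Psi(\ov E),\qquad C=8e^3 .
\end{equation}
The case $n=0$ is trivial. Let $n\ge1$, and let $C_n$ be the supremum of $R/\Psi$ over the potentially pure bundles of dimension $n$ over $k$.

\smallskip\noindent\emph{Choice of a nearly extremal bundle.}
Write $\rho=\rho(\ov E)=\sqrt n\,e^{\mc(\ov E)}$. Each term of $\Psi(\ov E)$ is at least $\rho/n$, so $\rho\le\Psi(\ov E)$. Proposition~\ref{zhang} and \eqref{kup} give
\begin{equation}\label{product}
\bigl(Z_1(\ov E^{\mathsf v})\cdots Z_n(\ov E^{\mathsf v})\bigr)^{1/n}\le2\rho .
\end{equation}
In particular some nonzero $y\in E^{\mathsf v}\otimes\ov k$ has height at most $3\rho$. We have $\Psi(\ov F)\le\Psi(\ov E)$ for $F\subseteq E$. So Lemma~\ref{cauchy}(ii) and the induction hypothesis give
\begin{equation}\label{crude}
R(\ov E)\le3n\rho+C\,\Psi(\ov E).
\end{equation}
Hence $C_n$ is finite. Assume that $C_n>C$, and put $\kappa=(C_n-C)/(6n)$. By \eqref{crude}, every bundle for which $R/\Psi$ is close enough to $C_n$ satisfies $\rho\ge\kappa\Psi$.

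Let $0<\delta<\kappa/(64n^4)$. We can choose $\ov E$, and then a nonzero $P\in S^\ell(E)$ defined over $k$, such that
\begin{equation}\label{choice}
R\ge e^{-\delta}C_n\Psi,\qquad\rho\ge\kappa\Psi,\qquad\Ht(P)^{-1/\ell}\ge e^{-\delta}R .
\end{equation}
Here $R$, $\Psi$ and $\rho$ refer to $\ov E$. For $1\le r\le n$, set
\[
\varepsilon_r=\frac{r^2\rho}{4n^2\Psi}\ge\frac{\kappa}{4n^2},\qquad Y_r=\{y\;;\ d_P(y)\le\varepsilon_r\ell\}.
\]

\smallskip\noindent\emph{The cone $Y_r$ has dimension less than $r$.}
Suppose not. By Lemma~\ref{tangent}, we may apply Lemma~\ref{twist} with $d=2\varepsilon_r\ell$ and some $t\in[\frac1{8n},\frac1{4n}]$. Put $\Psi'=\Psi(\ov E')$. The definition of $C_n$, Lemma~\ref{twist}(i) and \eqref{choice} give
\[
C_n\Psi'\ge R(\ov E')\ge e^{-2t\varepsilon_r-2\delta}\,C_n\Psi .
\]
Therefore $1-\Psi'/\Psi\le2t\varepsilon_r+2\delta$.

On the other hand, by Lemma~\ref{twist}(ii), no $s_m$ increases, and $s_{n-r+j}$ decreases by at least $tj/n$ for $1\le j\le r$. Since $1-e^{-x}\ge xe^{-x}$, we get
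\[
1-\frac{\Psi'}{\Psi}\ge\frac{\rho}{n\Psi}\sum_{j=1}^r\bigl(1-e^{-tj/n}\bigr)\ge te^{-t}\,\frac{r(r+1)\rho}{2n^2\Psi}=2t\varepsilon_r\,e^{-t}\Bigl(1+\frac1r\Bigr).
\]
Now $e^{-t}(1+\frac1r)\ge(1-\frac1{4n})(1+\frac1n)\ge1+\frac1{2n}$. Comparing the two estimates yields $\delta\ge t\varepsilon_r/(2n)\ge\kappa/(64n^4)$, contrary to the choice of $\delta$.

\smallskip\noindent\emph{Lower bounds for the minima.}
The function $\varepsilon\mapsto\varepsilon e^{-\delta/\varepsilon}$ is increasing. By Lemma~\ref{cauchy}(i), every $y\notin Y_r$ thus has height at least $\varepsilon_re^{-1-\delta/\varepsilon_r}R$. As $Y_r$ is closed of dimension less than $r$, this and \eqref{choice} give
\[
Z_r(\ov E^{\mathsf v})\ge\frac{r^2}{4en^2}\,C_n\,\rho\;e^{-\delta(1+4n^2/\kappa)} .
\]
Take the geometric mean over $r$ and use $n!\ge(n/e)^n$. With \eqref{product} we find $C_n\le8e^3e^{\delta(1+4n^2/\kappa)}$. The number $\kappa$ does not depend on $\delta$. Letting $\delta$ tend to $0$ contradicts $C_n>C$, and \eqref{core} is proved.

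\smallskip\noindent\emph{Conclusion.}
Let $\ov E$ be pure. By \eqref{realcomplex}, $e^{s_m}\le\sqrt2\,e^{\sigma_m}$. Since $8\sqrt2\,e^3<228$, the upper bound in 1) follows from \eqref{core}.

For the lower bound, let $F$ be a subspace of dimension at least $m$. We have $H_m\ge\log m+\gamma$, where $\gamma$ is Euler's constant. Proposition~\ref{lower} and \eqref{realcomplex} give
\[
R(\ov E)\ge R(\ov F)\ge\tfrac12e^{(\gamma-1)/2}\sqrt m\,e^{\mn(\ov F)}\ge\tfrac25\sqrt m\,e^{\mn(\ov F)}.
\]

Finally $\sum_{m\le n}m^{-1/2}\le2\sqrt n$, so $R(\ov E)\le456\sqrt n\,e^{\mmax(\ov E)}$, and 2) follows from Proposition~\ref{link}. If $\ell\ge n$, then $\binom{n+\ell-1}\ell\le4^{\ell-1}$. Since $\log912<7$, we obtain \eqref{headline}.
\end{proof}

Taking $m=n$ in the lower bound shows that the term $\frac12\log n$ is necessary whatever the norms.

\begin{coro}
If $\ov E$ is semistable of dimension $n$, then
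\[
-1\le\lim_{\ell\to\infty}\frac1\ell\,\mmax\bigl(S^\ell_\alpha(\ov E)\bigr)-\mmax(\ov E)-\frac12\log n\le7 .
\]
\end{coro}

\begin{rema}
The ratio of the two bounds in Theorem~\ref{main}, 1) is $O(\log n)$. No estimate in terms of slopes alone can do better. Give $\Q^n$ its standard norms at the finite places. At infinity, take the norm $\sum|z_i|$ for $\ov E_1$ and the norm $\max_i i|z_i|$ for $\ov E_2$.

A subspace of dimension $m$ projects injectively onto some $m$ coordinates. Its lattice then maps into $\mathbf Z^m$, and in both cases its real unit ball maps into a body of volume at most $2^m/m!$. Its degree is thus at most $\log\bigl(2^m/(m!\vol b)\bigr)$, with equality for the span of the first $m$ basis vectors. So $\ov E_1$ and $\ov E_2$ have the same $\sigma_m$ and the same canonical polygon.

However, $R(\ov E_1)=1$, because the supremum of a polynomial on the unit polydisc bounds its coefficients. For $\ov E_2$, a monomial with exponents $\ell/(iH_n)$ has height $H_n^{-\ell}$, so $R(\ov E_2)\ge H_n$.
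\end{rema}

\section{Hermitian bundles of dimension two}

In the first nontrivial case of \cite[Theorem 7.1]{Ga}, we can give the optimal constant.

\begin{theo}\label{ranktwo}
Let $\ov E$ be a hermitian adelic bundle of dimension $2$ over a number field, with successive slopes $\widehat\mu_1\ge\widehat\mu_2$. For every $\ell\ge1$, its hermitian symmetric power satisfies
\[
\mmax\bigl(S^\ell(\ov E)\bigr)\le\frac\ell2\log\bigl(e^{2\widehat\mu_1}+e^{2\widehat\mu_2}\bigr)\le\ell\Bigl(\mmax(\ov E)+\frac12\log2\Bigr).
\]
\end{theo}

If $\ov E$ is an orthogonal sum of two lines, the monomials span lines of slopes $i\widehat\mu_1+(\ell-i)\widehat\mu_2+\frac12\log\binom\ell i$. The first bound is then attained up to $\frac12\log(\ell+1)$. It is therefore asymptotically optimal for every pair of slopes.

The proof needs a lower bound for products of linear forms that takes their multiplicities into account. We obtain it by spreading each zero over a spherical cap, a classical device of potential theory. A related use of the maximum principle appears in O.~Ortega-Moreno's proof of the complex plank theorem \cite{OM}.

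\begin{lemma}\label{caps}
Let $f_1,\dots,f_s$ be linear forms of norm $1$ on the hermitian space $\C^2$, and let $a_1,\dots,a_s\in(0,1)$ have sum $1$. Then
\[
\max_{\|x\|=1}\sum_ia_i\log|f_i(x)|^2\ge\sum_i(1-a_i)\log(1-a_i).
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the invariant probability measure on $\mathbf P^1(\C)$. The function $t_i=|f_i(x)|^2/\|x\|^2$ is uniformly distributed on $[0,1]$. It vanishes at a point $p_i$ and equals $1$ at the antipodal point $p'_i$. We normalize $dd^c$ so that
\[
dd^c\log t_i=\delta_{p_i}-\omega,\qquad dd^c\log(1-t_i)=\delta_{p'_i}-\omega .
\]
On the cap $U_i=\{t_i<a_i\}$, put
\[
g_i=a_i\log\frac{a_i}{t_i}+(1-a_i)\log\frac{1-a_i}{1-t_i},
\]
and put $g_i=0$ elsewhere. This function is of class $C^1$ across the boundary of $U_i$. Hence $dd^cg_i=\mathbf 1_{U_i}\omega-a_i\delta_{p_i}$. Direct integration gives $\int g_i\,\omega=a_i+(1-a_i)\log(1-a_i)$.

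Let $u=\sum a_i\log t_i$. The function $\tilde u=u+\sum g_i$ extends continuously to the sphere, and $dd^c\tilde u=(\sum\mathbf 1_{U_i}-1)\omega$. So $\tilde u$ is subharmonic on $U=\bigcup U_i$.

The measures of the open caps $U_i$ add up to $1$. If the caps covered the sphere they would be disjoint, which is impossible since $s\ge2$ and the sphere is connected. By the maximum principle, $\tilde u$ therefore attains its maximum at a point outside $U$, where $\tilde u=u$. Thus
\[
\max u\ge\int\tilde u\,\omega=-1+\sum_i\bigl(a_i+(1-a_i)\log(1-a_i)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ranktwo}]
Recall that semistability of hermitian bundles is preserved by duality and by extension of scalars (see \cite{Ga,GR}). Let $\ov V\subseteq S^\ell(\ov E)$ have maximal slope, so that $\ov V$ is semistable. Let $y\in E^{\mathsf v}\otimes\ov k$ lie outside the common zeros of $V$. Evaluation at $y$ is a nonzero element of $V^{\mathsf v}\otimes\ov k$ of height at most $\Ht(y)^\ell$. Hence $\mn(\ov V)\le\ell\log\Ht(y)$. By \eqref{ballay}, we get $\mmax(S^\ell(\ov E))\le\ell\log R(\ov E)$.

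It is thus enough to take a nonzero form $P$ over $\ov k$, of any degree $\ell\ge1$, and to show that
\[
\lambda:=-\frac2\ell\log\Ht(P)\le\log\bigl(e^{2\widehat\mu_1}+e^{2\widehat\mu_2}\bigr).
\]

Let $f,f'$ be a basis of $E\otimes\ov k$, and let $a\ell\ge0$ be the multiplicity of $f$ in $P$. Put $\eta=2\log\Ht(f)$ and $\mathsf h(a)=-a\log a-(1-a)\log(1-a)$. The coefficient $c$ of $f^{a\ell}f'^{(1-a)\ell}$ in $P$ is nonzero, and it does not change when a multiple of $f$ is added to $f'$. At each place $w$ we may therefore take $f'$ orthogonal to $f$. Cauchy's inequality then gives
\[
\|P\|_w\ge\theta_w\,|c|_w\,\|f\|_w^{a\ell}\Bigl(\frac{\|f\wedge f'\|_w}{\|f\|_w}\Bigr)^{(1-a)\ell}.
\]
Here $\theta_w=1$ at finite places. At archimedean places we use the torus of radii $\sqrt a$ and $\sqrt{1-a}$, so that $\theta_w=e^{-\ell\mathsf h(a)/2}$. By the product formula,
\begin{equation}\label{first}
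\lambda\le-a\eta+(1-a)\bigl(2\,\dn\ov E+\eta\bigr)+\mathsf h(a).
\end{equation}

If $\widehat\mu_1>\widehat\mu_2$, let $f$ span the line of slope $\widehat\mu_1$. The right-hand side of \eqref{first} becomes $2a\widehat\mu_1+2(1-a)\widehat\mu_2+\mathsf h(a)$, and the concavity of the logarithm concludes.

Suppose now that $\ov E$ is semistable. After scaling the archimedean norms, we may assume that $\dn\ov E=0$, and we must prove that $\lambda\le\log2$. Write $P=\prod f_i^{a_i\ell}$ with pairwise non-proportional linear forms $f_i$. By semistability, $\eta_i=2\log\Ht(f_i)\ge0$. Inequality \eqref{first} reads
\begin{equation}\label{second}
\lambda\le(1-2a_i)\eta_i+\mathsf h(a_i)\qquad\text{for every }i.
\end{equation}
This is enough if some $a_i\ge1/2$. Assume that all $a_i<1/2$, and put
\[
\chi(b)=\frac{-b\log b}{1-b}=\int_0^1\frac{b\,ds}{1-s+sb}\qquad(0<b<1).
\]
The integral shows that $\chi$ is concave. Lemma~\ref{caps} at the archimedean places and Gauss's lemma at the others give
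\[
\lambda\le\sum_ia_i\bigl(\chi(1-a_i)-\eta_i\bigr).
\]
So there is an index $i$ with $\eta_i\le\chi(1-a_i)-\lambda$. Write $a=a_i$, insert this bound in \eqref{second}, and use the identity $\mathsf h(a)=(1-a)\chi(a)+a\chi(1-a)$. We obtain
\[
2(1-a)\lambda\le(1-a)\bigl(\chi(a)+\chi(1-a)\bigr).
\]
By concavity, $\lambda\le\chi(1/2)=\log2$.
\end{proof}

\section{Geometric perspectives}

By \eqref{ballay}, Theorem~\ref{main} estimates the essential minimum of a projective space, for any height defined by norms, in terms of volumes alone. One consequence is an absolute transference theorem. Balla\"y \cite[Theorem 1.7]{Ba} proved a linear bound for hermitian bundles, from which John's ellipsoid gives $O(n^{3/2})$ in general. In fact the linear bound holds for all norms.

\begin{coro}
Every adelic vector bundle of dimension $n\ge1$ over a number field satisfies $Z_1(\ov E)\,Z_n(\ov E^{\mathsf v})\le322\,n$.
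\end{coro}

\begin{proof}
By \eqref{ballay} and \eqref{core}, $Z_n(\ov E^{\mathsf v})\le16e^3\sqrt n\,e^{s_1(\ov E)}$. Proposition~\ref{zhang}, applied to the subspaces of $E$, gives $Z_1(\ov E)\le\sqrt n\,e^{-s_1(\ov E)}$. Finally $16e^3<322$.
\end{proof}

The order $n$ is optimal. For $\Q^n$ with the maximum norm at all places, $Z_1=1$, and the product of the basis vectors shows that $R\ge n$.

Two questions remain open. First, we have not tried to optimize the constants of Theorem~\ref{main}, and in small dimension the earlier bounds are numerically better. In the hermitian case, Theorem~\ref{ranktwo} suggests that \eqref{defect} is at most $\frac12\log n$, with no additive constant. We have proved this only for $n\le2$, and our argument relies on the factorization of binary forms. Second, for $\ell<n$ the binomial term in Theorem~\ref{main} adds $\frac12\log(n/\ell)+O(1)$ to the bound for \eqref{defect}. We do not know the true order of magnitude when $\ell$ is much smaller than $n$.

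\end{document}
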